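\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}_\eps}
\newcommand{\cB}{\mathcal{B}_\eps}
\newcommand{\cG}{\mathcal{G}_\eps}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[UNIFORM CAUCHY THEORY WITH POLYNOMIAL WEIGHT]{A SHORT PROOF OF THE UNIFORM CAUCHY THEORY FOR THE BOLTZMANN EQUATION WITH POLYNOMIAL WEIGHT}
\author{Claude}
\date{Autonomous unpublished manuscript}

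\begin{abstract}
We give a short proof of a theorem of Briant, Merino-Aceituno and Mouhot on the Boltzmann equation on the torus in the Navier-Stokes scaling: small perturbations of a Maxwellian in $W^{\alpha,1}_vH^\beta_x(\br{v}^k)$, $k>2$, give global solutions that decay exponentially, uniformly in the Knudsen number. The only estimate we borrow from kinetic theory is the coercivity of the linearised collision operator. The nonlinear equation is solved on a bounded time interval, where no hypocoercivity is needed, and the linear decay comes from a pointwise inequality in Fourier-Laplace variables. The theorem was also stated with $W^{\beta,1}_x$ in place of $H^\beta_x$. In that space we show that its uniform estimate is false. We prove all its other conclusions there, and the estimate with a loss of $d$ derivatives.
\end{abstract}

\maketitle

\textbf{Keywords:} Boltzmann equation; Navier-Stokes scaling; polynomial weight; linearised stability; acoustic waves.

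\tableofcontents

\section{Introduction}

We consider a dilute gas close to equilibrium on the torus $\T^d=(\R/2\pi\Z)^d$, $d\geq2$, which carries its normalised measure. The gas is described by its density $f(t,x,v)$ in phase space, and collisions by the symmetric bilinear operator
$$Q(f,g)=\frac12\int_{\R^d\times\mathbb S^{d-1}}B\,\big[f'g'_*+f'_*g'-fg_*-f_*g\big]\,dv_*d\sigma .$$
Stars and primes indicate evaluation at $v_*$ and at
$$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .$$
With $\theta\in[0,\pi]$ the angle between $v-v_*$ and $\sigma$, we assume throughout that
\begin{equation}\label{kernel}
B=C_\Phi|v-v_*|^\gamma\,b(\cos\theta),\qquad C_\Phi>0,\quad\gamma\in[0,1],\quad 0<b\in C([-1,1]).
\end{equation}
This includes the cutoff hard and Maxwellian potentials of \cite{BMM}. The reference equilibrium is $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$.

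\subsection{The problem and its motivations}

Let $\eps\in(0,1]$ be the Knudsen number. In the Navier-Stokes scaling the density obeys
$$\partial_tf+\frac1\eps v\cdot\nabla_xf=\frac1{\eps^2}Q(f,f),$$
and the substitution $f=\mu+\eps h$ turns this into
\begin{equation}\label{PBE}
\partial_th=\cG h+\frac1\eps Q(h,h),\qquad \cG=\frac1{\eps^2}L-\frac1\eps v\cdot\nabla_x,\qquad Lh=2Q(h,\mu).
\end{equation}
Bounds on $h$ that do not depend on $\eps$ are the starting point for deriving the incompressible Navier-Stokes equations \cite{BGL,BU,Bri}. One would like them under a condition close to finite mass and energy, that is, in $L^1_v$ with weight $\br v^k=(1+|v|^2)^{k/2}$ for any $k>2$. The obstacle is the factor $\eps^{-1}$ in front of $Q$, since the linear flow only decays at a rate of order one.

\subsection{Existing results}

In Sobolev spaces with Gaussian weight, uniform bounds on the torus are due to Guo \cite{Gu2} and Briant \cite{Bri}. For $\eps=1$, Gualdani, Mischler and Mouhot \cite{GMM} reached polynomial weights by splitting $L$ into a regularising part and a dissipative part.

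Briant, Merino-Aceituno and Mouhot combined the two features in \cite[Theorem 2.3]{BMM}, which is the subject of this article. They write $h$ as the sum of an initial layer with polynomial tails and a remainder with Gaussian tails. The remainder is controlled by the nonlinear hypocoercive estimates of \cite{Bri}. Dissipativity, existence and uniqueness rest on \cite{GMM}. The accompanying linear theorem uses an abstract extension theorem and averaging lemmas.

The same decomposition was later used for granular gases \cite{ALT}. Gervais \cite{Ge} solved the resulting system by a fixed point, for hard spheres and, in $L^1_v$, for $k>3$. His work, like \cite{GT,GL,CGT}, relies on a spectral analysis of $\cG$ in the manner of Ellis and Pinsky \cite{EP}. These papers also establish the hydrodynamic limit, which we do not discuss.

\subsection{Our contributions and strategy}

We keep the idea of the splitting from \cite{GMM} and the decomposition of $h$ from \cite{BMM}, and we prove what we need about both. Three observations replace the rest.

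First, the nonlinear problem only has to be solved on a \emph{bounded} time interval. There the basic energy identity is enough to absorb $\eps^{-1}Q$. One contraction shows that the nonlinear flow differs from the linear one by $O(\norm{h_{in}}^2)$, uniformly in $\eps$. The classical argument of linearised stability then gives global existence and decay.

Second, the long-time behaviour now matters only for the linear equation without source. For that equation we build no modified energy and compute no spectrum. We use that the product of two nonzero polynomials is nonzero. This is a form of the Shizuta-Kawashima condition \cite{SK}, and it yields a coercivity estimate integrated in time, in the spirit of \cite{Gu1,AAMN,BLW}.

Third, the Gaussian space needs no velocity derivatives. They are recovered from the dissipative part, once the time norm is placed inside the velocity integral, as Chemin and Lerner \cite{CL} do with frequency sums.

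The theorem of \cite{BMM} is stated for spaces built on $L^p_x$, with $p=2$ or $p=1$. For $p=2$ we prove all of it. For $p=1$ it cannot be proved as stated, because acoustic waves violate its estimate. We give a counterexample and a corrected statement.

\subsection{Organization of the article}

Section \ref{sec:main} contains the notations and the statements. Section \ref{sec:lin} treats the linear equation and Section \ref{sec:nonlin} the nonlinear one, which completes the case $p=2$. Section \ref{sec:p1} is devoted to $p=1$.

\section{Main results}\label{sec:main}

\subsection{Notations}

The letters $c$ and $C$ denote positive constants that never depend on $\eps$. A dependence on the length $T$ of a time interval is always shown.

\medskip
\textbf{Collision operator.} Unless stated otherwise, integrals containing $B$ are taken in $dv\,dv_*d\sigma$. The measure $B\,dv\,dv_*d\sigma$ is invariant under the exchange of the two particles, and under that of primed and unprimed velocities. Hence
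\begin{equation}\label{weak}
\int Q(f,g)\psi\,dv=\frac12\int Bfg_*\,(\psi'+\psi'_*-\psi-\psi_*).
\end{equation}
Since $Q$ commutes with translations in $v$, it obeys the Leibniz rule in $v$ as well as in $x$. The collision frequency $\nu(v)=\int B\mu_*\,dv_*d\sigma$ is a multiple of $|\cdot|^\gamma*\mu$, so
\begin{equation}\label{nu}
c\br v^\gamma\leq\nu\leq C\br v^\gamma,\qquad|\partial_v^j\nu|\leq C_j\nu,\qquad B\leq C(\nu+\nu_*).
\end{equation}

\textbf{Function spaces.} Fix $k>2$ and integers $0\leq\alpha\leq\beta$. Put $m=\br v^k$ and $\partial^j_l=\partial_v^j\partial_x^l$, and let $I$ be the set of $(j,l)$ with $|j|\leq\alpha$ and $|j|+|l|\leq\beta$. For $p\in\{1,2\}$, the space $\cE^p=W^{\alpha,1}_vW^{\beta,p}_x(m)$ has the norm
$$\norm h_{\cE^p}=\sum_{(j,l)\in I}\int_{\R^d}\norm{\partial^j_lh}_{L^p_x}\,m\,dv .$$
Replacing $m$ by $m\nu$ defines $\cE^p_\nu$. We abbreviate $\cE=\cE^2$. For $w\in\{1,\nu,1/\nu\}$, the Gaussian spaces $V_w$ and $E_w$ are given by
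$$\norm g_{V_w}^2=\int|g|^2\,\frac w\mu\,dv,\qquad\norm g_{E_w}^2=\int\norm g_{H^\beta_x}^2\,\frac w\mu\,dv,$$
and $V=V_1$, $E=E_1$. By the Cauchy-Schwarz inequality, each $E_w$ embeds in $L^1_vH^\beta_x(m\nu)$.

A \emph{solution in $\cE^p$} is a function in $C_t\cE^p\cap L^1_{t,loc}\cE^p_\nu$ that satisfies the equation in the sense of distributions or, equivalently, along characteristics. This is the usual class \cite{GMM,ALT,Ge}.

\medskip
\textbf{Linearised operator.} With $\phi_0=1$, $\phi_i=v_i$ for $1\leq i\leq d$ and $\phi_{d+1}=(|v|^2-d)/\sqrt{2d}$, set
$$\pi_Lg=\sum_{i=0}^{d+1}\Big(\int g\phi_i\,dv\Big)\phi_i\mu,\qquad g^\perp=g-\pi_Lg,\qquad\Pi g=\int_{\T^d}\pi_Lg\,dx .$$
In $V$, $\pi_L$ is the orthogonal projection onto $\operatorname{Ker}L$. By \eqref{weak} we have $\pi_LQ=0$, so $\Pi h$ is conserved by \eqref{PBE} and by its linearisation. The condition $\Pi h=0$ is written $h\in\operatorname{Ker}(\cG)^\perp$ in \cite{BMM}.

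We shall use the classical coercivity estimate, which involves neither $x$ nor $\eps$. Under \eqref{kernel} there is an explicit $c_L>0$ such that
\begin{equation}\label{gap}
-\br{Lg,g}_V\geq c_L\norm{g^\perp}_{V_\nu}^2\qquad\text{for all }g\in V_\nu,
\end{equation}
see \cite[Theorem 1.1]{Mo} and \cite{BM}.

\subsection{Result about the linear part}

\begin{theorem}\label{thm:lin}
Let $k>2$ and $\alpha\leq\beta$. For $0<\eps\leq1$, the operator $\cG$ generates a $C^0$-semigroup $S_\eps$ on $\cE$. There are $C_0,\lambda_0>0$, independent of $\eps$, such that
\begin{equation}\label{lindecay}
\norm{S_\eps(t)h_{in}}_\cE\leq C_0e^{-\lambda_0t}\norm{h_{in}}_\cE\qquad\text{whenever $t\geq0$ and $\Pi h_{in}=0$.}
\end{equation}
\end{theorem}

The linear theorem of \cite{BMM} also covers other Lebesgue exponents, for times bounded away from zero. We do not need these cases and do not treat them.

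\subsection{Existence, uniqueness and trend to equilibrium}

Here is the main theorem.

\begin{theorem}\label{thm:main}
Let $k>2$, $\beta>d/2$, $\alpha\leq\beta$ and $0<\lambda<\lambda_0$. There are $C,\eta>0$ with the following property. Let $0<\eps\leq1$ and let $h_{in}\in\cE$ satisfy
\begin{equation}\label{data}
\mu+\eps h_{in}\geq0,\qquad\Pi h_{in}=0,
\end{equation}
and $\norm{h_{in}}_\cE\leq\eta$. Then \eqref{PBE} has a unique global solution $h$ in $\cE$ with datum $h_{in}$. For all $t\geq0$ it satisfies $\mu+\eps h(t)\geq0$, $\Pi h(t)=0$ and
$$\norm{h(t)}_\cE\leq Ce^{-\lambda t}\norm{h_{in}}_\cE .$$
\end{theorem}

\begin{remark}\label{rem:rate}
This is \cite[Theorem 2.3]{BMM} for $p=2$, with $\eps_d=1$ and $\beta_0=\lfloor d/2\rfloor+1$. Nothing is lost on the rate. If \eqref{lindecay} is known with some other $\lambda_0$, for $t\geq1$ and $\eps\leq\eps_d$, the proof gives every $\lambda$ below that $\lambda_0$ for $\eps\leq\eps_d$. The constants are constructive: they come from explicit inequalities and from one finite-dimensional minimum that depends on $d$ alone.
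\end{remark}

For $p=1$ we introduce $\cE'=W^{\alpha',1}_vH^{\beta-d}_x(m)$, where $\alpha'=\min(\alpha,\beta-d)$. Since $W^{d,1}_x\subset L^2_x\subset L^1_x$, we have $\cE^1\subset\cE'\subset W^{\alpha',1}_vW^{\beta-d,1}_x(m)$.

\begin{theorem}\label{thm:p1}
Let $k>2$, $\beta>3d$ and $\alpha\leq\beta$.
\begin{enumerate}
\item Let $0<\lambda<\lambda_0$, where $\lambda_0$ is the rate of Theorem \ref{thm:lin} in $\cE'$. There are $C,\eta>0$ such that, if $0<\eps\leq1$, \eqref{data} holds and $\norm{h_{in}}_{\cE^1}\leq\eta$, then \eqref{PBE} has a unique global solution in $\cE^1$. It satisfies $\mu+\eps h\geq0$, $\Pi h=0$ and
$$\norm{h(t)}_{\cE'}\leq Ce^{-\lambda t}\norm{h_{in}}_{\cE^1}.$$
\item There are no $C,\eta,\eps_d>0$ such that $\sup_{t\geq0}\norm{h(t)}_{\cE^1}\leq C\norm{h_{in}}_{\cE^1}$ for all $\eps\leq\eps_d$ and all data satisfying \eqref{data} and $\norm{h_{in}}_{\cE^1}\leq\eta$.
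\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) contradicts the estimate of \cite[Theorem 2.3]{BMM} for $p=1$. The proof of Proposition 4.5 there bounds the regularising operator from $\cE^p$ into a space built on $H^\beta_x$. That operator does not act on $x$, so the bound requires $p=2$. The growth we exhibit occurs at times $O(\eps)$, and so it does not contradict the linear theorem of \cite{BMM}.
\end{remark}

\section{The linear part: proof of Theorem \ref{thm:lin}}\label{sec:lin}

\subsection{Strategy of the proof}

We write $\cG=\cA+\cB$, where $\cB$ damps at a rate of order $\eps^{-2}$ and $\cA$ maps $\cE$ into $E$ and $E$ into $\cE$. In $E$ we show that trajectories with $\Pi h=0$ are bounded and square integrable in time. The splitting carries both properties over to $\cE$, and together they force exponential decay.

\subsection{Collision estimates and decomposition of the operator}

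The next two lemmas concern functions of $v$ alone. We write $|g|_m=\int|g|\,m\,dv$, and likewise $|g|_{m\nu}$.

\begin{lemma}\label{lem:Q}
We have
\begin{align*}
|Q(f,g)|_m&\leq C\big(|f|_{m\nu}|g|_m+|f|_m|g|_{m\nu}\big),\\
\norm{Q(f,g)}_{V_{1/\nu}}&\leq C\big(\norm f_{V_\nu}\norm g_V+\norm f_V\norm g_{V_\nu}\big).
\end{align*}
In particular $L$ is bounded from $V_\nu$ to $V_{1/\nu}$.
\end{lemma}

\begin{proof}
For the first bound take $|\psi|\leq m$ in \eqref{weak}. Each of $m,m_*,m',m'_*$ is at most $mm_*$, and $B\leq C(\nu+\nu_*)$. For the second take $\psi=\varphi/\mu$. By symmetry, each of $\psi,\psi_*,\psi',\psi'_*$ has norm $\norm\varphi_{V_\nu}$ in $L^2(B\mu\mu_*\,dv\,dv_*d\sigma)$. The Cauchy-Schwarz inequality gives
$$|\br{Q(f,g),\varphi}_V|\leq2\Big(\int B\,\frac{|f|^2|g_*|^2}{\mu\mu_*}\Big)^{1/2}\norm\varphi_{V_\nu},$$
and we use $B\leq C(\nu+\nu_*)$ again.
\end{proof}

The following splitting is a variant of the one in \cite{GMM}. It uses $k>2$ through an inequality of Povzner type.

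\begin{lemma}\label{lem:split}
One can write $L=A+R-\nu$, where $A$ is an integral operator with kernel in $C_c^\infty(\R^{2d})$ and, for some $\kappa<1$ and every $j$,
\begin{equation}\label{R}
|\partial_v^jRg|_m\leq\kappa\,|\partial_v^jg|_{m\nu}+C_j\sum_{|i|<|j|}|\partial_v^ig|_{m\nu}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weak}, $\int(Lg+\nu g)\psi\,dv=\int B\mu_*\,g\,(\psi'+\psi'_*-\psi_*)$. From $|v'-v_*|=|v-v_*|\cos\frac\theta2$ we get $\br{v'}\leq\br v\cos\frac\theta2+2\br{v_*}$. The same holds for $v'_*$ with $\sin\frac\theta2$. Therefore
$$W:=m'+m'_*+m_*\leq\big(\cos^k\tfrac\theta2+\sin^k\tfrac\theta2\big)\,m+C\br v^{k-1}\br{v_*}^k .$$
Let $\kappa_0$ be the average of $\cos^k\frac\theta2+\sin^k\frac\theta2$ with respect to $b\,d\sigma$. Then $\kappa_0<1$ because $k>2$, and
$$\int B\mu_*W\,dv_*d\sigma\leq\big(\kappa_0+C\br v^{-1}\big)\,m\nu .$$
Fix $\kappa_0<\kappa_1<\kappa<1$, and then $\rho$ such that the right-hand side is at most $\kappa_1m\nu$ for $|v|\geq\rho$. Let $\Theta(v,v_*,\sigma)\in[0,1]$ be continuous, compactly supported in $\{v\neq v_*,\ |\cos\theta|<1\}$, and equal to $1$ on
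$$\{|v|\leq\rho,\quad\delta\leq|v-v_*|\leq\delta^{-1},\quad|\cos\theta|\leq1-\delta\}.$$
For $|v|\leq\rho$ we have $BW\leq C\br{v_*}^{k+1}$. So, if $\delta$ is small,
$$\int(1-\Theta)B\mu_*W\,dv_*d\sigma\leq\kappa_1m\nu\qquad\text{for all }v .$$
Define $A_0$ by $\int(A_0g)\psi\,dv=\int\Theta B\mu_*\,g\,(\psi'+\psi'_*-\psi_*)$. The last inequality gives $|(L+\nu-A_0)g|_m\leq\kappa_1|g|_{m\nu}$.

At fixed $(v,\sigma)$, the maps $v_*\mapsto v'$ and $v_*\mapsto v'_*$ have Jacobians $2^{-d}(1\mp\cos\theta)$, which do not vanish on the support of $\Theta$. Changing variables shows that $A_0$ has a continuous, compactly supported kernel. Mollifying this kernel gives an operator $A$ with $|(A_0-A)g|_m\leq(\kappa-\kappa_1)|g|_{m\nu}$. Then $R=L+\nu-A$ satisfies \eqref{R} for $j=0$.

For $j\neq0$, the commutator $\partial_v^jRg-R\partial_v^jg$ is a combination of $\partial_v^jAg$, of $A\partial_v^jg$, and of the terms $Q(\partial_v^ig,\partial_v^{j-i}\mu)$ and $(\partial_v^{j-i}\nu)\partial_v^ig$ with $|i|<|j|$. The first two have norm at most $C|g|_m$, as the derivatives can be put on the kernel. Lemma \ref{lem:Q} and \eqref{nu} bound the others.
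\end{proof}

All these bounds were obtained by taking absolute values under the integral sign. By Minkowski's inequality they remain true for functions of $v$ with values in $L^r_tL^p_x$ or $H^\beta_x$. In Lemma \ref{lem:Q} one then has to estimate the product $fg_*$ in that space. We set
$$\cA=\frac1{\eps^2}A,\qquad\cB=\frac1{\eps^2}(R-\nu)-\frac1\eps v\cdot\nabla_x .$$

\subsection{Estimates for the dissipative part}

Here $p\in\{1,2\}$ and time runs over $[0,T]$. We use the norms
$$\norm g_X=\norm g_{L^\infty_t\cE^p}+\frac1{\eps^2}\norm g_{L^1_t\cE^p_\nu},\qquad
[g]_r=\sum_{(j,l)\in I}\omega^{|j|}\int\norm{\partial^j_lg}_{L^r_tL^p_x}\,m\,dv,$$
where $1\leq r\leq\infty$ and $\omega\in(0,1]$ is fixed in the next proof. Replacing $m$ by $m\nu$ defines $[g]_{r,\nu}$. The norm $[\,\cdot\,]_1$ is equivalent to that of $L^1_t\cE^p$, and $\norm g_{L^r_t\cE^p}\leq C[g]_r$ by Minkowski's inequality. Since the kernel of $A$ is in $C_c^\infty$,
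\begin{equation}\label{A}
[Ag]_r\leq C\norm g_{L^r_tL^1_vW^{\beta,p}_x},\qquad\norm{Ag}_E\leq C\norm g_{L^1_vH^\beta_x}.
\end{equation}

\begin{prop}\label{prop:B}
Let $g_{in}\in\cE^p$ and $F\in L^1_t\cE^p$. The problem $\partial_tg=\cB g+F$, $g(0)=g_{in}$, has exactly one solution belonging to $L^1_t\cE^p_\nu$. It lies in $C_t\cE^p$ and satisfies
\begin{align}
\norm g_X&\leq C\big(\norm{g_{in}}_{\cE^p}+\norm F_{L^1_t\cE^p}\big),\label{B1}\\
[g]_{r,\nu}&\leq C\eps^2[F]_r\qquad\text{if }g_{in}=0 .\label{B2}
\end{align}
\end{prop}

\begin{proof}
Let $U(t)g=e^{-\nu t/\eps^2}g(x-tv/\eps,v)$. With $*$ the convolution in time, the problem reads
\begin{equation}\label{duhamel}
g=Ug_{in}+U*F+\eps^{-2}\,U*Rg .
\end{equation}
A $v$-derivative that misses the second argument of $g$ produces $t\eps^{-1}\nabla_x$, or $t\eps^{-2}$ times a derivative of $\nu$. By \eqref{nu}, both coefficients are $O(\nu t/\eps^2)$. Hence, for $(j,l)\in I$ and each $v$,
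$$\norm{\partial^j_lU(t)g}_{L^p_x}\leq e^{-\nu t/\eps^2}\norm{\partial^j_lg}_{L^p_x}+Ce^{-\nu t/(2\eps^2)}\sum_{(i,l')\in I,\ |i|<|j|}\norm{\partial^i_{l'}g}_{L^p_x}.$$
So $U$ is a $C^0$-semigroup on $\cE^p$, and $\norm{Ug_{in}}_X\leq C\norm{g_{in}}_{\cE^p}$. Young's inequality in time at fixed $v$, and \eqref{R}, give respectively
$$[U*F]_{r,\nu}\leq(1+C\omega)\,\eps^2[F]_r,\qquad[Rg]_r\leq(\kappa+C\omega)[g]_{r,\nu},$$
with $C$ independent of $\omega$. Fix $\omega$ such that $(1+C\omega)(\kappa+C\omega)<1$. Then $g\mapsto\eps^{-2}U*Rg$ is a strict contraction for every norm $[\,\cdot\,]_{r,\nu}$. This gives existence, uniqueness, \eqref{B2} and the $L^1_t$ part of \eqref{B1}. It follows that $\norm{\eps^{-2}Rg}_{L^1_t\cE^p}$ is bounded by the right-hand side of \eqref{B1}. Continuity and the $L^\infty_t$ bound can now be read from \eqref{duhamel}.
\end{proof}

We have $\norm{\cA g}_{L^1_t\cE^p}\leq CT\eps^{-2}\norm g_X$. So, for $T=t_0:=c\eps^2$ with $c$ small, a further contraction shows that
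\begin{equation}\label{short}
\text{existence, uniqueness and \eqref{B1} hold on $[0,t_0]$ with $\cG$ in place of $\cB$.}
\end{equation}
By iteration, $\partial_tg=\cG g+F$ is uniquely solvable in $\cE^p$ on any time interval. Taking $F=0$ defines the $C^0$-semigroup $S_\eps$.

\subsection{Estimates in the Gaussian space}

We start with the basic energy estimate. Solutions are understood here with $p=2$ and $\alpha=0$.

\begin{lemma}\label{lem:energy}
Let $\partial_tg=\cG g+F_1+\eps^{-1}F_2$ on $[0,T]$, with $g(0)=g_{in}$ and $\pi_LF_2=0$. Then
$$\norm g_{L^\infty_tE}+\frac1\eps\norm{g^\perp}_{L^2_tE_\nu}\leq C\big(\norm{g_{in}}_E+\norm{F_1}_{L^1_tE}+\norm{F_2}_{L^2_tE_{1/\nu}}\big).$$
\end{lemma}

\begin{proof}
Transport is skew-adjoint on $E$, and $\br{F_2,g}_E=\br{F_2,g^\perp}_E$. By \eqref{gap},
$$\frac12\frac d{dt}\norm g_E^2+\frac{c_L}{\eps^2}\norm{g^\perp}_{E_\nu}^2\leq\norm{F_1}_E\norm g_E+\frac1\eps\norm{F_2}_{E_{1/\nu}}\norm{g^\perp}_{E_\nu}.$$
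Integrating and using Young's inequality gives the claim.

To justify the computation, replace $L,F_i,g_{in}$ by $\chi L\chi,\chi F_i,\chi g_{in}$, where $\chi=\mathbf 1_{|v|\leq N}$. The operator $\chi L\chi$ is bounded on $E$ and the new solution satisfies $g=\chi g$, so the inequality holds for it as written. As $N\to\infty$, a subsequence converges weakly in $L^2_tE_\nu$ to a solution of the original problem, which is $g$ by uniqueness.
\end{proof}

The next lemma is the only place where transport and collisions have to cooperate.

\begin{lemma}\label{lem:L2}
If $g_{in}\in E$ and $\Pi g_{in}=0$, then $\int_0^\infty\norm{S_\eps(t)g_{in}}_E^2\,dt\leq C\norm{g_{in}}_E^2$.
\end{lemma}

\begin{proof}
Let $\ell(v)$ be a complex affine function, and let $N$ be the Euclidean norm of its coefficients. Let $\varphi$ belong to the complexification of $\operatorname{Ker}L$. As $\varphi/\mu$ is a polynomial, $\ell\varphi=0$ forces $\ell=0$ or $\varphi=0$. Both range over finite-dimensional spaces, so by homogeneity
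\begin{equation}\label{poly}
\norm{\ell\varphi}_V\geq c\,N\norm\varphi_V,\qquad c=c(d)>0 .
\end{equation}

Let $g_n(t,v)$, $n\in\Z^d$, be the Fourier coefficients of $g=S_\eps(t)g_{in}$. We have $\pi_Lg_0=\Pi g=0$. Fix $n\neq0$ and $z=a+i\tau$ with $a>0$. The Laplace transform $\hat g=\int_0^\infty e^{-zt}g_n\,dt$ belongs to $V_\nu$ by Lemma \ref{lem:energy}. With $\ell(v)=\eps z+in\cdot v$ and $\varphi=\pi_L\hat g$, the equation becomes
$$\ell\varphi=\eps^{-1}L\hat g^\perp-\ell\hat g^\perp+\eps g_n(0).$$
Take the scalar product with $\ell\varphi$ in $V$. All polynomial weights can be put on $\varphi$, because all norms on $\operatorname{Ker}L$ are equivalent. By \eqref{poly} and Lemma \ref{lem:Q},
$$N^2\norm\varphi_V\leq C\Big(\frac N\eps+N^2\Big)\norm{\hat g^\perp}_{V_\nu}+C\eps N\norm{g_n(0)}_V .$$
Here $N^2=\eps^2|z|^2+|n|^2\geq1+\eps^2\tau^2$, so
$$\norm{\pi_L\hat g}_V^2\leq\frac C{\eps^2}\norm{\hat g^\perp}_{V_\nu}^2+\frac{C\eps^2}{1+\eps^2\tau^2}\norm{g_n(0)}_V^2 .$$
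Integrate in $\tau$, apply Plancherel's theorem and let $a\to0$. Summing over $n$ with the weights $\br n^{2\beta}$, we obtain
$$\int_0^\infty\norm{\pi_Lg}_E^2\,dt\leq\frac C{\eps^2}\int_0^\infty\norm{g^\perp}_{E_\nu}^2\,dt+C\eps\norm{g_{in}}_E^2 .$$
Lemma \ref{lem:energy} bounds the right-hand side, as well as $\int_0^\infty\norm{g^\perp}_E^2\,dt$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

Let $\Pi h_{in}=0$, $h=S_\eps(t)h_{in}$ and $r\in\{2,\infty\}$. Write $h=h^0+h^1$, where
$$\partial_th^0=\cB h^0,\quad h^0(0)=h_{in},\qquad h^1(t)=\int_0^tS_\eps(t-s)\cA h^0(s)\,ds .$$
By \eqref{B1} and \eqref{A},
$$\norm{h^0}_{L^r_t\cE}+\norm{\cA h^0}_{L^1_tE}\leq C\norm{h_{in}}_\cE .$$
The projection $\Pi$ commutes with $S_\eps$. So Lemmas \ref{lem:energy} and \ref{lem:L2} and Minkowski's inequality give $\norm{(1-\Pi)h^1}_{L^r_tE}\leq C\norm{h_{in}}_\cE$. As $h=(1-\Pi)h^0+(1-\Pi)h^1$, it follows that
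$$\norm h_{L^r_tL^1_vH^\beta_x}\leq C\norm{h_{in}}_\cE .$$
Now $h^1$ also solves $\partial_th^1=\cB h^1+\cA h$, so \eqref{B2} and \eqref{A} yield $[h^1]_{r,\nu}\leq C\norm{h_{in}}_\cE$. None of these constants depends on $T$. Hence there is $M$ such that $\norm h_{L^r(\R_+;\cE)}\leq M\norm{h_{in}}_\cE$ for $r=2$ and $r=\infty$.

We conclude with Datko's argument \cite{Da}. For $t\leq T$ we have $\norm{h(T)}_\cE\leq M\norm{h(t)}_\cE$, and so
$$T\norm{h(T)}_\cE^2\leq M^2\int_0^T\norm{h(t)}_\cE^2\,dt\leq M^4\norm{h_{in}}_\cE^2 .$$
Thus $S_\eps(4M^4)$ has norm at most $1/2$ on $\operatorname{Ker}\Pi$, which implies \eqref{lindecay}.\qed

\section{The full perturbed equation: proof of Theorem \ref{thm:main}}\label{sec:nonlin}

In this section $p=2$ and $\beta>d/2$.

\subsection{Description of the problem and notations}

Following \cite{BMM}, we look for $h=h^0+h^1$ with
\begin{equation}\label{system}
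\begin{aligned}
\partial_th^0&=\cB h^0+\eps^{-1}F^0,&h^0(0)&=h_{in},\\
\partial_th^1&=\cG h^1+\cA h^0+\eps^{-1}F^1,\qquad&h^1(0)&=0 .
\end{aligned}
\end{equation}
The sum solves \eqref{PBE} if
\begin{equation}\label{sources}
F^0=Q(h^0,h^0+2h^1),\qquad F^1=Q(h^1,h^1),
\end{equation}
and it equals $S_\eps(t)h_{in}$ if $F^0=F^1=0$. We work on a fixed interval $[0,T]$. We measure $h^0$ in $X$, and $h^1$ in the norm
$$\norm g_Y=\norm g_{L^\infty_tE}+\norm g_{L^2_tE_\nu}+[g]_{\infty,\nu}.$$

We shall use Picard's lemma. Let $\mathcal N$ be a bilinear map of norm at most $K$ on a Banach space, and let $\norm{u_0}\leq1/(8K)$. Then $u\mapsto u_0+\mathcal N(u,u)$ is a contraction of the ball of radius $2\norm{u_0}$, and its fixed point satisfies $\norm{u-u_0}\leq4K\norm{u_0}^2$.

\subsection{Study of the system on a bounded time interval}

\begin{prop}\label{prop:flow}
For every $T>0$ there are $\eta_T,C_T>0$ such that, if $0<\eps\leq1$ and $\norm{h_{in}}_\cE\leq\eta_T$, then \eqref{PBE} has a solution $h$ in $\cE$ on $[0,T]$ with
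$$\sup_{0\leq t\leq T}\norm{h(t)-S_\eps(t)h_{in}}_\cE\leq C_T\norm{h_{in}}_\cE^2 .$$
\end{prop}

\begin{proof}
\textbf{Step 1: the linear system.} Consider \eqref{system} with given sources such that $\pi_LF^1=0$. We claim that
\begin{equation}\label{linsys}
\norm{h^0}_X+\norm{h^1}_Y\leq C_T\Big(\norm{h_{in}}_\cE+\frac1\eps\norm{F^0}_{L^1_t\cE}+\norm{F^1}_{L^2_tE_{1/\nu}}+[F^1]_\infty\Big).
\end{equation}
The bound on $h^0$ is \eqref{B1}, and $\norm{\cA h^0}_{L^1_tE}\leq C\norm{h^0}_X$ by \eqref{A}. Lemma \ref{lem:energy} then bounds $h^1$ in $L^\infty_tE$ and $(h^1)^\perp$ in $L^2_tE_\nu$. Since $T$ is finite, the fluid part needs no further argument:
$$\norm{\pi_Lh^1}_{L^2_tE_\nu}\leq C\sqrt T\,\norm{h^1}_{L^\infty_tE}.$$
Finally, $\partial_th^1=\cB h^1+\cA(h^0+h^1)+\eps^{-1}F^1$, and this source lies in $L^1_t\cE$ by \eqref{A}. By uniqueness for $\alpha=0$, the function $h^1$ is the solution in $\cE$ given by Proposition \ref{prop:B}. From \eqref{B2} and \eqref{A} we get
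$$[h^1]_{\infty,\nu}\leq C\big(\norm{h^0}_X+\norm{h^1}_{L^\infty_tE}+\eps[F^1]_\infty\big),$$
which proves \eqref{linsys}.

\medskip
\textbf{Step 2: the bilinear terms.} For $(j,l)\in I$, the derivative $\partial^j_lQ(f,g)$ is a combination of terms $Q(\partial^{j_1}_{l_1}f,\partial^{j_2}_{l_2}g)$. The numbers $s_i=\beta-|j_i|-|l_i|$ are nonnegative and $s_1+s_2\geq\beta>d/2$. By the H\"older and Sobolev inequalities, the product therefore maps $H^{s_1}_x\times H^{s_2}_x$ into $L^2_x$. The first bound of Lemma \ref{lem:Q} gives
\begin{equation}\label{QE}
\norm{Q(f,g)}_\cE\leq C\big(\norm f_{\cE_\nu}\norm g_\cE+\norm f_\cE\norm g_{\cE_\nu}\big)
\end{equation}
and $[Q(f,g)]_\infty\leq C[f]_{\infty,\nu}[g]_{\infty,\nu}$. Since $H^\beta_x$ is an algebra, the second bound of Lemma \ref{lem:Q} holds with $E$ in place of $V$. Integrating in time, we obtain
\begin{align*}
\eps^{-1}\norm{Q(f,g)}_{L^1_t\cE}&\leq C\eps\,\norm f_X\min\big(\norm g_X,\norm g_Y\big),\\
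\norm{Q(f,g)}_{L^2_tE_{1/\nu}}+[Q(f,g)]_\infty&\leq C\norm f_Y\norm g_Y .
\end{align*}

\textbf{Step 3: the fixed point.} Recall that $\pi_LQ=0$. By Steps 1 and 2, the system \eqref{system}--\eqref{sources} has the form $u=u_0+\mathcal N(u,u)$ for $u=(h^0,h^1)\in X\times Y$, with $\norm{\mathcal N}\leq C_T$. Here $u_0$ is the solution without sources, so $\norm{u_0}\leq C_T\norm{h_{in}}_\cE$ and its components add up to $S_\eps(t)h_{in}$. Both $X$ and $Y$ embed in $L^\infty_t\cE$, uniformly in $\eps$. Picard's lemma completes the proof.
\end{proof}

\subsection{Positivity and uniqueness}

Both follow from a cancellation that is well known for the spatially homogeneous equation \cite{DB}. No smallness is needed.

\begin{lemma}\label{lem:unique}
If $\mu+\eps h_{in}\geq0$, then \eqref{PBE} has at most one solution in $\cE$ on $[0,T]$, and $f=\mu+\eps h$ is nonnegative.
\end{lemma}

\begin{proof}
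Let $w=\br v^2$, so that $w'+w'_*=w+w_*$ and $B\leq Cw\nu_*$. Since $H^\beta_x\subset L^\infty_x$, the function $\Lambda_f(t)=\sup_x\int|f|\,w\nu\,dv$ is integrable on $[0,T]$. Hence $wQ(f,f)\in L^1_{t,x,v}$, and the chain rule applies along characteristics. The integrals below include the variable $x$.

Write $f=f^+-f^-$ and take $\psi=-w\mathbf 1_{f<0}$ in \eqref{weak}. Then $f\psi=f^-w$ and $ff_*(\psi'+\psi'_*)\leq(f^-f^+_*+f^+f^-_*)(w+w_*)$. Using the symmetry between $v$ and $v_*$ twice,
$$\eps^2\frac d{dt}\int f^-w\leq\int Bf^-\big[f^+_*(w+w_*)-f_*w\big]=\int Bf^-|f_*|\,w_*\leq C\Lambda_f\int f^-w .$$
Gr\"onwall's lemma gives $f^-=0$.

Let $\tilde f$ be a second solution, $g=f-\tilde f$ and $s=f+\tilde f\geq0$. Then $Q(f,f)-Q(\tilde f,\tilde f)=Q(g,s)$. With $\psi=w\operatorname{sgn}g$ in \eqref{weak},
$$\eps^2\frac d{dt}\int|g|\,w\leq\frac12\int B|g|\,s_*(w'+w'_*-w+w_*)=\int B|g|\,s_*w_*\leq C\Lambda_s\int|g|\,w,$$
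and so $g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $T\geq1$, and then $\eta\leq\eta_T$, such that
$$C_0e^{-\lambda_0T}\leq\tfrac12e^{-\lambda T},\qquad C_T\eta\leq\tfrac12e^{-\lambda T}.$$
Let $\Pi h_{in}=0$ and $\norm{h_{in}}_\cE\leq\eta$. Proposition \ref{prop:flow} and Theorem \ref{thm:lin} give a solution on $[0,T]$ with
$$\sup_{t\leq T}\norm{h(t)}_\cE\leq C\norm{h_{in}}_\cE,\qquad\norm{h(T)}_\cE\leq e^{-\lambda T}\norm{h_{in}}_\cE .$$
Since $\Pi h(T)=0$ and $\norm{h(T)}_\cE\leq\eta$, we can restart at time $T$, then at $2T$, and so on. This gives a global solution with $\norm{h(t)}_\cE\leq Ce^{\lambda T}e^{-\lambda t}\norm{h_{in}}_\cE$. Lemma \ref{lem:unique} gives positivity and uniqueness. The value of $\lambda_0$ was used only at the time $T$, which justifies Remark \ref{rem:rate}.\qed

\section{The case $p=1$: proof of Theorem \ref{thm:p1}}\label{sec:p1}

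\subsection{Existence, uniqueness and decay}

As $\cE^1\subset\cE'$, Theorem \ref{thm:main} in $\cE'$ gives everything in part (1), provided we show that $h$ is a solution in $\cE^1$.

For $0<\delta\leq1$, give $\cE^1$ the norm $\norm g_\delta=\norm g_{\cE'}+\delta\norm g_{\cE^1}$, and do the same for $\cE^1_\nu$. In each term $Q(\partial^{j_1}_{l_1}f,\partial^{j_2}_{l_2}g)$ of the Leibniz formula, one factor carries at most $\beta/2$ derivatives. Since $\beta-d-\beta/2>d/2$, its norm in $L^1_vL^\infty_x(m)$ is controlled by the norm of $\cE'$, and likewise with the weight $m\nu$. We estimate the other factor in $L^1_x$. Each product then contains only one norm of $\cE^1$ or $\cE^1_\nu$. Hence \eqref{QE} holds for the norms $\norm\cdot_\delta$, with a constant independent of $\delta$.

Statement \eqref{short} holds in $\cE'$ and in $\cE^1$, so it too holds for $\norm\cdot_\delta$ uniformly in $\delta$. By Picard's lemma in the corresponding space $X$, there is $\eta_1>0$, independent of $\delta$ and $\eps$, such that every datum with $\norm\cdot_\delta\leq\eta_1$ has a solution in $\cE^1$ on $[0,t_0]$.

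Take $\eta$ so small that $\norm{h(t)}_{\cE'}\leq\eta_1/2$ for all $t$. If $h(t)\in\cE^1$, then $\norm{h(t)}_\delta\leq\eta_1$ for some $\delta$. By Lemma \ref{lem:unique}, $h$ is then a solution in $\cE^1$ on $[t,t+t_0]$. Part (1) follows by induction.\qed

\subsection{Failure of the uniform estimate}

Suppose that $C,\eta,\eps_d$ as in part (2) exist. We shall deduce that the wave propagator is bounded on $W^{\beta,1}_x$. The failure of such bounds for $d\geq2$ goes back to Littman \cite{Li}, and we include a proof suited to the torus.

\medskip
\textbf{Step 1: linearisation.} Let $\varrho(x)$ be a real trigonometric polynomial with mean zero. For small $a>0$, the datum $h_{in}=a\varrho\mu$ is admissible. Its solution is the one of Proposition \ref{prop:flow}, because $\cE^2\subset\cE^1$. Dividing by $a$ and letting $a\to0$, we get
\begin{equation}\label{false}
\norm{S_\eps(t)(\varrho\mu)}_{\cE^1}\leq C\norm\varrho_{W^{\beta,1}_x}\qquad\text{for }t\geq0,\ \eps\leq\eps_d .
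\end{equation}

\textbf{Step 2: the acoustic limit.} Let $g(s)=S_\eps(\eps s)(\varrho\mu)$, so that $\partial_sg+v\cdot\nabla_xg=\eps^{-1}Lg$. The moments $u=\int vg\,dv$ and $P=\frac1d\int|v|^2g\,dv$ satisfy $u(0)=0$, $P(0)=\varrho$ and
\begin{align*}
\partial_su+\nabla_xP&=-\nabla_x\cdot\int v\otimes v\,g^\perp dv,\\
\partial_sP+\frac{d+2}d\,\nabla_x\cdot u&=-\frac1d\,\nabla_x\cdot\int v|v|^2g^\perp dv .
\end{align*}
Only the finitely many Fourier modes of $\varrho$ are present. By Lemma \ref{lem:energy}, the right-hand sides are $O(\sqrt\eps)$ in $L^2_s$. So, as $\eps\to0$, $P(s)$ tends to $\cos(c_ds|D|)\varrho$, where $c_d^2=(d+2)/d$ and $|D|=\sqrt{-\Delta_x}$. Since $\norm P_{W^{\beta,1}_x}\leq\norm g_{\cE^1}$, estimate \eqref{false} gives
\begin{equation}\label{wave}
\norm{\cos(s|D|)\varrho}_{W^{\beta,1}_x}\leq C\norm\varrho_{W^{\beta,1}_x}\qquad\text{for all }s\geq0 .
\end{equation}
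Separating real and imaginary parts extends this to complex $\varrho$.

\medskip
\textbf{Step 3: Gauss sums.} Let $q\geq5$ be odd, let $N$ be a positive multiple of $q$, and let $\psi$ be a trigonometric polynomial on $\T$. Take $\varrho=e^{iNx_1}\psi(x_2)$ and $s=4\pi N/q$. For fixed $n\in\Z$,
$$s\sqrt{N^2+n^2}=\frac{4\pi N^2}q+\frac{2\pi n^2}q+O(N^{-2}),\qquad\frac{4\pi N^2}q\in2\pi\Z .$$
Divide \eqref{wave} by $N^\beta$ and let $N\to\infty$. We find that the Fourier multiplier $\cos(2\pi n^2/q)$ has norm at most $C$ on $L^1(\T)$, for every such $q$. This multiplier is the operator
$$\psi\longmapsto\sum_{r=0}^{q-1}a_r\,\psi\Big(\cdot-\frac{2\pi r}q\Big),\qquad a_r=\frac1q\sum_{n=0}^{q-1}\cos\Big(\frac{2\pi n^2}q\Big)e^{2\pi inr/q},$$
whose norm on $L^1(\T)$ is $\sum_r|a_r|$. For $q$ odd and $j$ prime to $q$, the Gauss sum $\sum_{n=0}^{q-1}e^{2\pi i(jn^2+rn)/q}$ has modulus $\sqrt q$. Hence $|a_r|\leq q^{-1/2}$, while Parseval's identity gives
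$$\sum_r|a_r|^2=\frac1q\sum_{n=0}^{q-1}\cos^2\Big(\frac{2\pi n^2}q\Big)\geq\frac12-\frac1{2\sqrt q}\geq\frac14 .$$
Therefore $\sum_r|a_r|\geq\sqrt q/4$, which is a contradiction for large $q$.\qed

\begin{thebibliography}{99}

\bibitem{AAMN} {\sc Albritton, D., Armstrong, S., Mourrat, J.-C., and Novack, M.} Variational methods for the kinetic Fokker-Planck equation. {\em Anal. PDE 17} (2024).

\bibitem{ALT} {\sc Alonso, R., Lods, B., and Tristani, I.} Fluid dynamic limit of Boltzmann equation for granular hard-spheres in a nearly elastic regime. arXiv:2008.05173.

\bibitem{BM} {\sc Baranger, C., and Mouhot, C.} Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials. {\em Rev. Mat. Iberoamericana 21} (2005), 819--841.

\bibitem{BGL} {\sc Bardos, C., Golse, F., and Levermore, D.} Fluid dynamic limits of kinetic equations. I. Formal derivations. {\em J. Statist. Phys. 63} (1991), 323--344.

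\bibitem{BU} {\sc Bardos, C., and Ukai, S.} The classical incompressible Navier-Stokes limit of the Boltzmann equation. {\em Math. Models Methods Appl. Sci. 1} (1991), 235--257.

\bibitem{Bri} {\sc Briant, M.} From the Boltzmann equation to the incompressible Navier-Stokes equations on the torus: a quantitative error estimate. {\em J. Differential Equations 259} (2015), 6072--6141.

\bibitem{BMM} {\sc Briant, M., Merino-Aceituno, S., and Mouhot, C.} From Boltzmann to incompressible Navier-Stokes in Sobolev spaces with polynomial weight. {\em Anal. Appl. 17} (2019), 85--116. Statements and numbering refer to the preprint arXiv:1412.4653 of December 2014.

\bibitem{BLW} {\sc Brigati, G., L\"orler, F., and Wang, L.} Hypocoercivity meets lifts. arXiv:2412.10890.

\bibitem{CGT} {\sc Carrapatoso, K., Gallagher, I., and Tristani, I.} The Navier-Stokes limit of kinetic equations for low regularity data. arXiv:2503.12046.

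\bibitem{CL} {\sc Chemin, J.-Y., and Lerner, N.} Flot de champs de vecteurs non lipschitziens et \'equations de Navier-Stokes. {\em J. Differential Equations 121} (1995), 314--328.

\bibitem{Da} {\sc Datko, R.} Extending a theorem of A. M. Liapunov to Hilbert space. {\em J. Math. Anal. Appl. 32} (1970), 610--616.

\bibitem{DB} {\sc Di Blasio, G.} Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case. {\em Comm. Math. Phys. 38} (1974), 331--340.

\bibitem{EP} {\sc Ellis, R., and Pinsky, M.} The first and second fluid approximations to the linearized Boltzmann equation. {\em J. Math. Pures Appl. 54} (1975), 125--156.

\bibitem{GT} {\sc Gallagher, I., and Tristani, I.} On the convergence of smooth solutions from Boltzmann to Navier-Stokes. arXiv:1903.02214.

\bibitem{Ge} {\sc Gervais, P.} On the convergence from Boltzmann to Navier-Stokes-Fourier for general initial data. arXiv:2201.02825.

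\bibitem{GL} {\sc Gervais, P., and Lods, B.} Hydrodynamic limits for kinetic equations preserving mass, momentum and energy: a spectral and unified approach in the presence of a spectral gap. arXiv:2304.11698.

\bibitem{GMM} {\sc Gualdani, M.~P., Mischler, S., and Mouhot, C.} Factorization of non-symmetric operators and exponential H-theorem. {\em M\'em. Soc. Math. Fr. 153} (2017).

\bibitem{Gu1} {\sc Guo, Y.} Classical solutions to the Boltzmann equation for molecules with an angular cutoff. {\em Arch. Ration. Mech. Anal. 169} (2003), 305--353.

\bibitem{Gu2} {\sc Guo, Y.} Boltzmann diffusive limit beyond the Navier-Stokes approximation. {\em Comm. Pure Appl. Math. 59} (2006), 626--687.

\bibitem{Li} {\sc Littman, W.} The wave operator and $L_p$ norms. {\em J. Math. Mech. 12} (1963), 55--68.

\bibitem{Mo} {\sc Mouhot, C.} Explicit coercivity estimates for the linearized Boltzmann and Landau operators. {\em Comm. Partial Differential Equations 31} (2006), 1321--1348.

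\bibitem{SK} {\sc Shizuta, Y., and Kawashima, S.} Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation. {\em Hokkaido Math. J. 14} (1985), 249--275.

\end{thebibliography}

\end{document}
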